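\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lm}[teo]{Lemma}
\newtheorem{coro}[teo]{Corollary}
\newtheorem{rem}[teo]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\der}{\partial}
\newcommand{\ep}{\varepsilon}
\newcommand{\om}{\Omega}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\numberwithin{equation}{section}

\begin{document}

\title[Lipschitz stability for polygonal inclusions]{A short proof of global Lipschitz stability for polygonal conductivity inclusions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{polygonal inclusions, conductivity equation, Lipschitz stability, Runge's theorem}
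\subjclass[2020]{35R30, 35J25}

\begin{abstract}
We give an elementary proof, based on the Dirichlet principle and on Runge's theorem, that a polygonal conductivity inclusion depends in a Lipschitz way on its Dirichlet-to-Neumann map.
\end{abstract}

\maketitle

\section{Introduction}

This paper contains a short proof of the stability theorem of Beretta and Francini \cite{BF} for polygonal inclusions in a planar conductor. Let $\om\subset\RR^2$ be the conductor and let $\cP\subset\om$ be a polygon of known conductivity $k>0$, $k\neq1$. A boundary voltage $\phi\in H^{1/2}(\der\om)$ generates the potential $u\in H^1(\om)$ that solves
\begin{equation}\label{bvp}
\left\{\begin{array}{rcll}
\dive(\gamma_\cP\nabla u)&=&0&\mbox{in }\om,\\
u&=&\phi&\mbox{on }\der\om,
\end{array}\right.
\qquad \gamma_\cP=1+(k-1)\chi_\cP .
\end{equation}
The inverse problem is to recover $\cP$ from the Dirichlet-to-Neumann map
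\[
\Lambda_\cP:H^{1/2}(\der\om)\to H^{-1/2}(\der\om),\qquad
\Lambda_\cP\phi=\gamma_\cP\frac{\der u}{\der\nu}.
\]

For general inclusions this problem is exponentially unstable \cite{DR}, whereas for nondegenerate polygons it is Lipschitz stable \cite{BF}. The proof in \cite{BF} starts from the logarithmic estimate of Clop, Faraco and Ruiz \cite{CFR} and from a quantitative matching of the vertices. It then uses the shape derivative computed in \cite{BFV17}, together with its continuity, and bounds this derivative from below through Green function asymptotics and propagation of smallness. The same scheme has been carried over to layered media \cite{BFV21}, to polyhedra \cite{ABFV} and, recently, to unknown $k$ \cite{D}.

A second approach combines compactness with the injectivity of the forward map and of its derivative \cite{BV,B}. Along these lines, Alberti, Arroyo and Santacesaria \cite{AAS} treat triangles with finitely many measurements, and Hanke \cite{H1} treats polygons in a fixed smooth domain with only two. Hanke's proof rests on Seo's uniqueness theorem \cite{S}, on a transmission problem for the shape derivative \cite{H2}, and on the expansion of the potential at the corners. We also mention \cite{C}, where analyticity and uniqueness are shown to imply H\"older stability for finite dimensional problems.

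Our proof also argues by compactness, but it needs no previous uniqueness or stability theorem, no shape derivative, no Green function and no regularity of the potential beyond $H^1$. The idea is the following. The boundary measurements determine, for every complex polynomial $f$, a norm $[f]_\cP$ which is equivalent to the norm of $L^2(\cP)$. If $\Phi$ is a deformation of size $t$, then $[f]_{\Phi(\cP)}$ equals $[f\circ\Phi]_\cP$ up to a relative error $Ct$, with $C$ \emph{independent of $f$}. On the other hand, if $\Phi$ moves a side in the normal direction and $f$ approximates a pole of order $m$ placed just outside that side, then passing from $f$ to $f\circ\Phi$ changes the norm by a relative amount of order $mt$. For large $m$ the second effect prevails, so the data change by an amount of order $t$.

Several ingredients are known. The equivalence of norms is a form of the energy inequalities of Kang, Seo and Sheen \cite{KSS} and Ikehata \cite{I1}. Inserting concentrated harmonic functions into such inequalities is the basis of Ikehata's probe and enclosure methods \cite{I2,I3}; see also \cite{IINSU}. Energy inequalities, localized solutions and compactness were used by Harrach \cite{Ha} to obtain Lipschitz stability for conductivities in a finite dimensional linear space. Extending the displacement of the vertices to a Lipschitz field and changing variables is standard, see \cite{H2,D}. What we add is the comparison of the two effects described above, which replaces the analysis of the shape derivative.

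Section 2 lists the assumptions and states the theorem, Section 3 contains the proof and a version with finitely many measurements, and Section 4 discusses the scope of the method.

\section{Assumptions and main result}

The hypotheses are those of \cite{BF}. A planar set is of Lipschitz class with constants $r_0>0$ and $K_0>1$ if each of its boundary points is the origin of Cartesian coordinates in which, inside $[-r_0,r_0]\times[-K_0r_0,K_0r_0]$, the set is the region above the graph of a function with Lipschitz constant less than $K_0$.

Let $\om$ be a bounded open set of this class, with diameter at most $L$. We write $\cA=\cA(\om)$ for the family of closed simple polygons $\cP\subset\om$, not necessarily convex, such that
\begin{gather}
\cP\mbox{ has at most $N_0$ sides, all longer than }d_0,\label{sides}\\
\cP\mbox{ is of Lipschitz class with constants }r_0,\ K_0,\label{lip}\\
\mbox{each angle $\beta$ of $\cP$ satisfies }\beta_0\le\beta\le2\pi-\beta_0\mbox{ and }|\beta-\pi|\ge\beta_0,\label{angles}\\
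\dist(\cP,\der\om)\ge d_0,\label{far}
\end{gather}
where $d_0>0$ and $0<\beta_0\le\pi/2$. The \emph{a priori data} are $k$, $r_0$, $K_0$, $L$, $d_0$, $N_0$ and $\beta_0$. The letters $C$ and $c$ stand for positive constants that depend on these numbers only, and $C_f$ may depend on a polynomial $f$ as well. In particular, no constant depends on the shape of $\om$. We write $\|\cdot\|_*$ for the operator norm from $H^{1/2}(\der\om)$ to its dual $H^{-1/2}(\der\om)$, and $d_H$ for the Hausdorff distance.

\begin{teo}\label{main}
There are $\ep_0>0$ and $C$, depending only on the a priori data, with the following property. If $\cP,\cQ\in\cA$ and $\|\Lambda_\cP-\Lambda_\cQ\|_*\le\ep_0$, then $\cP$ and $\cQ$ have the same number $N$ of vertices, and these can be listed counterclockwise as $P_1,\dots,P_N$ and $Q_1,\dots,Q_N$ so that
\begin{equation}\label{stab}
d_H(\der\cP,\der\cQ)\le\max_{1\le j\le N}|P_j-Q_j|\le C\|\Lambda_\cP-\Lambda_\cQ\|_*.
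\end{equation}
\end{teo}

\begin{rem}
The first inequality in \eqref{stab} is immediate: compare the points that divide corresponding sides in the same ratio. Moreover, since $d_H(\der\cP,\der\cQ)\le L$ always holds, the theorem gives
\[
d_H(\der\cP,\der\cQ)\le\max\{C,L/\ep_0\}\,\|\Lambda_\cP-\Lambda_\cQ\|_*\qquad\mbox{for all }\cP,\cQ\in\cA.
\]
\end{rem}

\section{Proof of the main result}

We introduce the norm $[\,\cdot\,]_\cP$ in Section \ref{snorm} and deform it in Section \ref{sdef}. Section \ref{slim} records the compactness of the admissible polygons, and Section \ref{stest} contains the test with poles of high order. The four lemmas are put together in Section \ref{send}.

We identify $\RR^2$ with $\CC$. Functions are complex valued, ``polynomial'' means polynomial in $z=x_1+ix_2$, and $\|\cdot\|_E$ is the norm of $L^2(E)$. After a translation we have $0\in\om$, so that $\om\subset B:=\{|z|\le L\}$. The only property of the boundary norm that we need is
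\begin{equation}\label{trace}
\|g\|_{H^{1/2}(\der\om)}\le C\|g\|_{C^1(B)}.
\end{equation}
It holds both for the trace norm and for the Sobolev--Slobodeckij norm, the length of $\der\om$ being bounded in terms of $r_0,K_0,L$.

We shall use two classical theorems.
\begin{itemize}
\item \emph{Runge's theorem} \cite[Theorem 13.7]{R}: a function holomorphic near a compact set $K\subset\CC$ with connected complement is a uniform limit of polynomials on $K$.
\item \emph{McShane's theorem} \cite{M}: a real Lipschitz function on a subset of the plane extends to the whole plane with the same Lipschitz constant.
\end{itemize}

\subsection{An energy norm on the inclusion}\label{snorm}

Fix the unit vector $\mathbf e=(1,i)/\sqrt2\in\CC^2$. For $\cP\in\cA$, $f\in L^2(\cP)$ and $w\in H^1_0(\om)$ set
\begin{gather*}
J_\cP(f,w)=\int_\om|\nabla w|^2+(k-1)\int_\cP|f\mathbf e+\nabla w|^2,\\
q_\cP(f)=\min_{w\in H^1_0(\om)}J_\cP(f,w),\qquad [f]_\cP=|q_\cP(f)|^{1/2}.
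\end{gather*}

\begin{lm}\label{lnorm}
The minimum is attained at a unique $w_f$, and $\|\nabla w_f\|_\om\le C\|f\|_\cP$. The function $[\,\cdot\,]_\cP$ is a norm on the complex space $L^2(\cP)$, and
\begin{equation}\label{equiv}
c\|f\|_\cP\le[f]_\cP\le C\|f\|_\cP .
\end{equation}
If $\cP,\cQ\in\cA$ and $f$ is a polynomial, then
\begin{equation}\label{data}
\left|[f]_\cP^2-[f]_\cQ^2\right|\le C_f\|\Lambda_\cP-\Lambda_\cQ\|_*.
\end{equation}
\end{lm}

\begin{proof}
Expanding the square gives
\[
J_\cP(f,w)=\int_\om\gamma_\cP|\nabla w|^2+2(k-1)\re\int_\cP f\mathbf e\cdot\overline{\nabla w}+(k-1)\|f\|_\cP^2 .
\]
Since $\gamma_\cP\ge\min\{1,k\}$, the Lax--Milgram lemma provides a unique minimizer $w_f$, which depends linearly on $f$ and satisfies the stated bound. Hence $q_\cP(f)=J_\cP(f,w_f)$ is a Hermitian quadratic form. We have
\[
\frac{k-1}{k}\|f\|_\cP^2\le q_\cP(f)\le(k-1)\|f\|_\cP^2 .
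\]
The upper bound comes from $w=0$, and the lower bound from the identity
\[
|b|^2+(k-1)|a+b|^2=k\Big|b+\frac{k-1}{k}\,a\Big|^2+\frac{k-1}{k}|a|^2,\qquad a,b\in\CC^2 .
\]
Thus $q_\cP$ is definite, with the sign of $k-1$. This proves that $[\,\cdot\,]_\cP$ is a norm satisfying \eqref{equiv}.

Given a polynomial $f$, let $p$ be the polynomial with $p'=f/\sqrt2$ and $p(0)=0$. Then $\nabla p=f\mathbf e$. As $p$ is harmonic, $\int_\om\nabla p\cdot\overline{\nabla w}=0$ for $w\in H^1_0(\om)$, and therefore
\[
\int_\om\gamma_\cP|\nabla(p+w)|^2=\|f\|_\om^2+J_\cP(f,w).
\]
By the Dirichlet principle, the minimum over $w$ of the left-hand side is
\[
\langle\Lambda_\cP\re p,\re p\rangle+\langle\Lambda_\cP\im p,\im p\rangle=\langle\Lambda_\cP p,\bar p\rangle,
\]
where $\Lambda_\cP$ is extended by complex linearity and the pairing is bilinear. Subtracting the same formula for $\cQ$, we find
\begin{equation}\label{identity}
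q_\cP(f)-q_\cQ(f)=\langle(\Lambda_\cP-\Lambda_\cQ)p,\bar p\rangle ,
\end{equation}
and \eqref{data} follows from \eqref{trace}.
\end{proof}

\subsection{Behaviour of the norm under deformations}\label{sdef}

\begin{lm}\label{ldef}
Let $\cP,\cQ\in\cA$. Let $W:\CC\to\CC$ vanish outside $\om$ and have Lipschitz constant at most $\ell\le1/2$, and suppose that $\Phi=\mathrm{id}+W$ maps $\der\cP$ onto $\der\cQ$. Then $\Phi(\cP)=\cQ$ and, for all $f\in L^2(\cQ)$,
\[
\big|[f]_\cQ-[f\circ\Phi]_\cP\big|\le C\ell\,\|f\circ\Phi\|_\cP .
\]
\end{lm}

\begin{proof}
By the contraction principle $\Phi$ is a homeomorphism of the plane, and $\Phi$, $\Phi^{-1}$ have Lipschitz constants at most $2$. It follows that $\Phi(\cP)=\cQ$. Since $\Phi$ fixes every point outside $\om$, also $\Phi(\om)=\om$, and $w\mapsto\tilde w=w\circ\Phi$ is a bijection of $H^1_0(\om)$. Put $\tilde f=f\circ\Phi$ and $A=(D\Phi^T)^{-1}$. Changing variables,
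\[
J_\cQ(f,w)=\int_\om|A\nabla\tilde w|^2\det D\Phi+(k-1)\int_\cP|\tilde f\mathbf e+A\nabla\tilde w|^2\det D\Phi .
\]
Since $|A-I|+|\det D\Phi-1|\le C\ell$ almost everywhere,
\[
|J_\cQ(f,w)-J_\cP(\tilde f,\tilde w)|\le C\ell\big(\|\tilde f\|_\cP^2+\|\nabla\tilde w\|_\om^2\big).
\]
Apply this first when $w$ minimizes $J_\cQ(f,\cdot)$ and then when $\tilde w$ minimizes $J_\cP(\tilde f,\cdot)$. In both cases $\|\nabla\tilde w\|_\om\le C\|\tilde f\|_\cP$, by Lemma \ref{lnorm} and the bounds on $\Phi^{\pm1}$. Hence $|q_\cQ(f)-q_\cP(\tilde f)|\le C\ell\|\tilde f\|_\cP^2$. For $f\ne0$, divide by $[f]_\cQ+[\tilde f]_\cP\ge c\|\tilde f\|_\cP$.
\end{proof}

\subsection{Limits of admissible polygons}\label{slim}

By a \emph{parametrization} of a simple polygon with $N$ vertices we mean a map $\sigma$ from $\RR/N\ZZ$ onto its boundary that sends the integers to the vertices, in counterclockwise order, and is affine on each interval $[j,j+1]$. It is unique up to an integer shift. We write $d(s,s')$ for the distance in $\RR/N\ZZ$.

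\begin{lm}\label{llim}
Let $\cP_n\in\cA(\om_n)$, where the sets $\om_n\subset B$ and the polygons have the same a priori data, and let $\sigma_n$ be parametrizations of $\cP_n$. Then
\begin{equation}\label{chord}
|\sigma_n(s)-\sigma_n(s')|\ge c\,d(s,s').
\end{equation}
Along a subsequence, the number $N$ of vertices is constant, $\sigma_n$ converges uniformly to a parametrization of a closed simple polygon $\cP\subset B$ with exactly $N$ vertices, and $\chi_{\cP_n}\to\chi_\cP$ almost everywhere.
\end{lm}

\begin{proof}
Two points $a,b\in\der\cP_n$ are joined by an arc of $\der\cP_n$ of length at most $C|a-b|$. Indeed, if $|a-b|<r_0$ they lie on one Lipschitz graph by \eqref{lip}, and otherwise it suffices to recall that the perimeter is at most $N_0L$. Since $|\sigma_n'|\ge d_0$ by \eqref{sides}, we get \eqref{chord}.

Choose a subsequence along which $N$ is constant and all the vertices $\sigma_n(j)$ converge. Then $\sigma_n$ converges uniformly to a piecewise affine map $\sigma$, which is injective by \eqref{chord} and therefore bounds a simple polygon $\cP$. By \eqref{angles}, consecutive segments of $\sigma$ are not parallel, so every $\sigma(j)$ is a vertex of $\cP$. Finally, if $z\notin\der\cP$ and $n$ is large, then $\sigma_n$ and $\sigma$ have the same winding number about $z$. Thus $\sigma$ runs counterclockwise and $\chi_{\cP_n}(z)\to\chi_\cP(z)$.
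\end{proof}

By dominated convergence we have, along this subsequence,
\begin{equation}\label{conv}
\|g_n\|_{\cP_n}\to\|g\|_\cP\quad\mbox{whenever $g_n\to g$ in }C(B).
\end{equation}

\subsection{Testing with poles of high order}\label{stest}

\begin{lm}\label{ltest}
Let $\cP$ be a closed simple polygon and let $V:\cP\to\CC$ be continuous. Suppose that, for some constant $K$,
\begin{equation}\label{key}
|\re\lambda|\,\|f\|_\cP\le K\big(\|Vf'-\lambda f\|_\cP+\|f\|_\cP\big)
\end{equation}
for all $\lambda\in\CC$ and all polynomials $f$. Then $V$ vanishes at the vertices of $\cP$.
\end{lm}

\begin{proof}
Inequality \eqref{key} extends to every $f$ holomorphic near $\cP$. To see this, approximate $f'$ uniformly on $\cP$ by polynomials and take the primitives that agree with $f$ at one point of $\cP$. They converge uniformly to $f$, because the points of $\cP$ are joined within $\cP$ by paths of bounded length.

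Let $x$ be an interior point of a side, with outer unit normal $\nu\in\CC$. Put $y=x+r\nu$, with $r>0$ so small that $x$ is the only point of $\cP$ in the disc $\{|z-y|\le r\}$. Set
\[
f_m(z)=(y-z)^{-m},\qquad a(z)=\frac{V(z)}{y-z},
\]
so that $Vf_m'=m\,a f_m$. Taking $f=f_m$ and $\lambda=m\,a(x)$ in \eqref{key}, we obtain
\begin{equation}\label{peak}
|\re a(x)|\le K\left(\frac{\|(a-a(x))f_m\|_\cP}{\|f_m\|_\cP}+\frac1m\right).
\end{equation}
The functions $f_m$ concentrate at $x$. Indeed, given an open neighbourhood $U$ of $x$, there are $r_2>r_1>r$ such that $|z-y|\ge r_2$ on $\cP\setminus U$. The set $E=\cP\cap\{|z-y|<r_1\}$ has positive area, and
\[
\frac{\|f_m\|^2_{\cP\setminus U}}{\|f_m\|^2_\cP}\le\frac{|\cP|}{|E|}\Big(\frac{r_1}{r_2}\Big)^{2m}\to0 .
\]
As $a$ is continuous on $\cP$, the right-hand side of \eqref{peak} tends to zero. Hence
\[
0=\re a(x)=r^{-1}\re\big(V(x)\bar\nu\big),
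\]
which says that $V(x)$ is orthogonal to $\nu$. By continuity this remains true at the endpoints of the side. At a vertex, $V$ is thus orthogonal to two linearly independent normals, and so it vanishes.
\end{proof}

\subsection{Lipschitz stability estimate}\label{send}

\begin{proof}[Proof of Theorem \ref{main}]
Fix the a priori data and suppose that, for every $n$, the statement fails with $\ep_0=1/n$ and $C=n$. Then there are sets $\om_n$, with $0\in\om_n\subset B$, and polygons $\cP_n,\cQ_n\in\cA(\om_n)$ such that
\[
\ep_n:=\|\Lambda_{\cP_n}-\Lambda_{\cQ_n}\|_*\le1/n
\]
and one of the following holds: the two polygons have different numbers of vertices, or $\max|\tau_n-\sigma_n|>n\ep_n$ for all parametrizations $\sigma_n$ of $\cP_n$ and $\tau_n$ of $\cQ_n$. Below, the norms $[\,\cdot\,]_{\cP_n}$ and $[\,\cdot\,]_{\cQ_n}$ refer to $\om_n$; the constants in Lemmas \ref{lnorm} and \ref{ldef} do not depend on $n$. Passing to a subsequence, we may assume that $\cP_n$ and $\cQ_n$ converge to polygons $\cP$ and $\cQ$ as in Lemma \ref{llim}.

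\medskip
\emph{Step 1: the two limits coincide.} By \eqref{equiv} and \eqref{data}, every polynomial $f$ satisfies $\|f\|^2_{\cP_n}\le C\|f\|_{\cQ_n}^2+C_f\ep_n$. In the limit,
\[
\|f\|_\cP\le C\|f\|_\cQ .
\]
If $\cP\not\subset\cQ$, some interior point $y$ of $\cP$ lies outside $\cQ$. By Runge's theorem there are polynomials $h_m$ converging to $1/(z-y)$ uniformly on $\cQ$. The polynomials $f_m=1-(z-y)h_m$ tend to zero in $L^2(\cQ)$, hence in $L^2(\cP)$. Since $f_m(y)=1$, this contradicts the mean value property on a small disc centred at $y$. So $\cP\subset\cQ$, and by symmetry $\cP=\cQ$.

By Lemma \ref{llim}, $\cP_n$ and $\cQ_n$ therefore have the same number of vertices. After an integer shift, their parametrizations $\sigma_n$ and $\tau_n$ converge to the same parametrization $\sigma$ of $\cP$. Consequently
\begin{equation}\label{tn}
t_n:=\max|\tau_n-\sigma_n|=\max_j|\tau_n(j)-\sigma_n(j)|>0,\qquad t_n\to0,\qquad \frac{\ep_n}{t_n}\to0 .
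\end{equation}

\medskip
\emph{Step 2: the normalized displacement.} Define $V_n$ on $\der\cP_n\cup(\CC\setminus\om_n)$ by
\[
V_n(\sigma_n(s))=\frac{\tau_n(s)-\sigma_n(s)}{t_n},\qquad V_n=0\ \mbox{ outside }\om_n .
\]
As a function of $s$, the quotient is bounded by $1$ and has Lipschitz constant at most $2$. By \eqref{chord} and \eqref{far}, $V_n$ has Lipschitz constant at most $C$. Applying McShane's theorem to its real and imaginary parts, we extend $V_n$ to the plane, still with Lipschitz constant at most $C$. These extensions vanish outside $B$, so by the Arzel\`a--Ascoli theorem a subsequence converges uniformly to a continuous function $V$. Since $\max_j|V_n(\sigma_n(j))|=1$, we have
\begin{equation}\label{nonzero}
\max_j|V(\sigma(j))|=1 .
\end{equation}
The map $\Phi_n=\mathrm{id}+t_nV_n$ sends $\der\cP_n$ onto $\der\cQ_n$. For large $n$, Lemma \ref{ldef} applies to it with $\ell=Ct_n$.

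\medskip
\emph{Step 3: $V$ satisfies \eqref{key}.} Fix $\lambda\in\CC$ and a polynomial $f\not\equiv0$, and put
\[
g_n=f\circ\Phi_n-(1+t_n\lambda)f .
\]
By Taylor's formula, $g_n/t_n\to Vf'-\lambda f$ uniformly on $B$. The homogeneity of the norm and the triangle inequality, followed by Lemmas \ref{lnorm} and \ref{ldef}, give
\begin{align*}
\big||1+t_n\lambda|-1\big|\,[f]_{\cP_n}
&\le[g_n]_{\cP_n}+\big|[f\circ\Phi_n]_{\cP_n}-[f]_{\cQ_n}\big|+\big|[f]_{\cQ_n}-[f]_{\cP_n}\big|\\
&\le C\|g_n\|_{\cP_n}+Ct_n\|f\circ\Phi_n\|_{\cP_n}+\frac{C_f\,\ep_n}{[f]_{\cP_n}} .
\end{align*}
We divide by $t_n$ and let $n\to\infty$, using \eqref{conv}. We have
\[
\frac{|1+t_n\lambda|-1}{t_n}\to\re\lambda,\qquad [f]_{\cP_n}\ge c\|f\|_{\cP_n}\to c\|f\|_\cP>0 .
\]
By \eqref{tn} the term containing $C_f$ disappears in the limit, and we are left with
\[
|\re\lambda|\,\|f\|_\cP\le C\big(\|Vf'-\lambda f\|_\cP+\|f\|_\cP\big),
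\]
where $C$ is independent of $f$ and $\lambda$. By Lemma \ref{ltest}, $V$ vanishes at all the vertices of $\cP$. This contradicts \eqref{nonzero}.
\end{proof}

The same argument shows that finitely many polynomial voltages are enough. With the origin at any point of $\om$, set
\[
\eta_M(\cP,\cQ)=\max_{1\le l,m\le M}\big|\langle(\Lambda_\cP-\Lambda_\cQ)z^l,\bar z^m\rangle\big| .
\]

\begin{coro}\label{finite}
There is an integer $M$, depending only on the a priori data, such that Theorem \ref{main} holds with $\eta_M(\cP,\cQ)$ in place of $\|\Lambda_\cP-\Lambda_\cQ\|_*$.
\end{coro}

\begin{proof}
If not, we can choose $\om_n,\cP_n,\cQ_n$ as above, with $\ep_n=\eta_n(\cP_n,\cQ_n)$. The data enter the proof only through \eqref{data}, applied to a fixed polynomial $f$ and to large $n$. By \eqref{identity}, $\big|[f]_{\cP_n}^2-[f]_{\cQ_n}^2\big|\le C_f\ep_n$ as soon as $n>\deg f$. Hence Steps 1--3 apply unchanged.
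\end{proof}

\section{Final remarks and extensions}

We have obtained the theorem of \cite{BF}, including the estimate on the vertices, under the same hypotheses and with constants that depend on the same a priori data. The singularities of the potential at the corners play no role, because the deformation is transferred from the solution to the test function $f$, which is smooth.

Since the proof is by contradiction, it gives no numerical value for $\ep_0$, $C$ or $M$. This is also the case in \cite{H1}, whereas the constants in \cite{BF} can in principle be traced. Corollary \ref{finite} is in the spirit of \cite{AAS}. It uses more measurements than \cite{H1}, but it is uniform over all Lipschitz sets $\om$ with the given a priori data.

Finally, our voltages are applied on the whole of $\der\om$, and our test functions are holomorphic. Local data and polyhedral inclusions, which are treated in \cite{ABFV}, would require different test functions and are not covered here.

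\begin{thebibliography}{99}

\bibitem{AAS} G.~S. Alberti, \'A. Arroyo and M. Santacesaria, \emph{Inverse problems on low-dimensional manifolds}, Nonlinearity 36 (2023); arXiv:2009.00574.

\bibitem{ABFV} A. Aspri, E. Beretta, E. Francini and S. Vessella, \emph{Lipschitz stable determination of polyhedral conductivity inclusions from local boundary measurements}, SIAM J. Math. Anal. 54 (2022); arXiv:2202.12130.

\bibitem{BV} V. Bacchelli and S. Vessella, \emph{Lipschitz stability for a stationary 2D inverse problem with unknown polygonal boundary}, Inverse Problems 22 (2006), 1627--1658.

\bibitem{BF} E. Beretta and E. Francini, \emph{Global Lipschitz stability estimates for polygonal conductivity inclusions from boundary measurements}, Appl. Anal. 101 (2022); arXiv:1901.01152.

\bibitem{BFV17} E. Beretta, E. Francini and S. Vessella, \emph{Differentiability of the Dirichlet to Neumann map under movements of polygonal inclusions with an application to shape optimization}, SIAM J. Math. Anal. 49 (2017), 756--776.

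\bibitem{BFV21} E. Beretta, E. Francini and S. Vessella, \emph{Lipschitz stable determination of polygonal conductivity inclusions in a two-dimensional layered medium from the Dirichlet-to-Neumann map}, SIAM J. Math. Anal. 53 (2021); arXiv:2008.12951.

\bibitem{B} L. Bourgeois, \emph{A remark on Lipschitz stability for inverse problems}, C. R. Math. Acad. Sci. Paris 351 (2013), 187--190.

\bibitem{C} C.~I. C\^arstea, \emph{H\"older stability from exact uniqueness for finite-dimensional analytic inverse problems}, arXiv:2605.06354 (2026).

\bibitem{CFR} A. Clop, D. Faraco and A. Ruiz, \emph{Stability of Calder\'on's inverse conductivity problem in the plane for discontinuous conductivities}, Inverse Probl. Imaging 4 (2010), 49--91.

\bibitem{D} T. Dai, \emph{Lipschitz stability in the simultaneous determination of polygonal inclusions and constant conductivities}, arXiv:2604.27278 (2026).

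\bibitem{DR} M. Di Cristo and L. Rondi, \emph{Examples of exponential instability for inverse inclusion and scattering problems}, Inverse Problems 19 (2003), 685--701.

\bibitem{H1} M. Hanke, \emph{Lipschitz stability of an inverse conductivity problem with two Cauchy data pairs}, Inverse Problems 40 (2024), 105015.

\bibitem{H2} M. Hanke, \emph{On the shape derivative of polygonal inclusions in the conductivity problem}, arXiv:2402.02793 (2024).

\bibitem{Ha} B. Harrach, \emph{Uniqueness and Lipschitz stability in electrical impedance tomography with finitely many electrodes}, Inverse Problems 35 (2019), 024005.

\bibitem{IINSU} T. Ide, H. Isozaki, S. Nakata, S. Siltanen and G. Uhlmann, \emph{Probing for electrical inclusions with complex spherical waves}, Comm. Pure Appl. Math. 60 (2007), 1415--1442.

\bibitem{I1} M. Ikehata, \emph{Size estimation of inclusion}, J. Inverse Ill-Posed Probl. 6 (1998), 127--140.

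\bibitem{I2} M. Ikehata, \emph{Reconstruction of the shape of the inclusion by boundary measurements}, Comm. Partial Differential Equations 23 (1998), 1459--1474.

\bibitem{I3} M. Ikehata, \emph{Reconstruction of the support function for inclusion from boundary measurements}, J. Inverse Ill-Posed Probl. 8 (2000), 367--378.

\bibitem{KSS} H. Kang, J.~K. Seo and D. Sheen, \emph{The inverse conductivity problem with one measurement: stability and estimation of size}, SIAM J. Math. Anal. 28 (1997), 1389--1405.

\bibitem{M} E.~J. McShane, \emph{Extension of range of functions}, Bull. Amer. Math. Soc. 40 (1934), 837--842.

\bibitem{R} W. Rudin, \emph{Real and Complex Analysis}, 3rd ed., McGraw-Hill, New York, 1987.

\bibitem{S} J.~K. Seo, \emph{On the uniqueness in the inverse conductivity problem}, J. Fourier Anal. Appl. 2 (1996), 227--235.

\end{thebibliography}

\end{document}
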